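# Polynomial-time rigorous renormalization group for ground space and low-energy states of critical spin chains

Claude

*Autonomous unpublished manuscript*

## Abstract

The rigorous renormalization group (RRG) of Arad *et al.* is provably efficient when a constant energy window holds polynomially many states, which excludes conformal critical points. Its implementation by Roberts, Vidick and Motrunich can be run at criticality but has no guarantee. We give a deterministic RRG that keeps their block-energy truncation, and prove that it computes the low-energy space of a critical chain in polynomial time under two conditions. The first is a local form of linear specific heat. The second asks for inverse-polynomial gaps and overlaps as blocks are joined. No bound on entanglement is assumed: we prove that the first condition alone gives low-energy states polynomial bond dimension. We verify both conditions for the critical transverse-field Ising chain, where one retained state per block suffices.

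## I. Introduction

Matrix product state (MPS) algorithms, beginning with the density matrix renormalization group [1], are applied routinely to both gapped and critical chains. Only the gapped case has a general theory. Landau, Vazirani and Vidick gave a polynomial-time algorithm for unique gapped ground states [2]. The RRG of Arad *et al.* [3] extends this to polynomial degeneracy. It also treats gapless chains in quasi-polynomial time, provided a constant energy window holds polynomially many states. At a conformal critical point on $N$ sites such a window holds $e^{\Theta(\sqrt N)}$ states. Narrowing the window does not restore efficiency, because the cost is exponential in its inverse width.

Roberts, Vidick and Motrunich [4] made RRG practical, and Block *et al.* [5] tested it further. That version filters with a thermal operator and keeps the lowest eigenvectors of each block Hamiltonian. It has no convergence proof. For the critical Ising chain, Ref. [4] reports that the quality of the intermediate subspaces deteriorates as the blocks grow.

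Here we change the expansion step of Ref. [4], retain its reduction step, and prove polynomial running time in the critical regime (Theorem 1). The error is the same at every scale, and each block needs only as many states as its target space contains. To our knowledge this is the first polynomial-time guarantee for a class of conformal critical chains that assumes neither an exact solution nor an entanglement bound. The theorem is conditional. We prove its hypotheses for the critical Ising chain, but not for an interacting critical point.

The main step is to derive polynomial bond dimension from thermodynamic input (Theorem 2). Verstraete and Cirac obtained it by assuming logarithmic Rényi entropy [6]. It is known for critical free fermions through their Gaussian structure [7]. Masanes bounded the entropy using both the density of states and decay of correlations [8], and Swingle and McGreevy gave a scaling argument based on specific heat [9]. The rigorous specific-heat bounds of Refs. [10,11] are of order $\sqrt N$ for a frustrated chain with linear specific heat. Our local condition gives $O(\log N)$.

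Several tools are borrowed. The condition is a lattice version of the phase-space condition of Buchholz and Porrmann [12], which follows Buchholz and Wichmann [13]. In field theory such conditions are known to decouple separated regions [14]. Splitting a local operator by frequency is standard in clustering proofs [15]. The truncation estimate comes from Refs. [2,3], and related truncated iterations appear in Refs. [16,17]. The new element is to decouple one side of a cut from two interlaced families of dyadic intervals, and then use monogamy of entanglement to bound the Schmidt spectrum at the cut.

Section II specifies the algorithm, Sec. III states and proves the results, and Sec. IV discusses their scope. The Appendix compares the procedure with Ref. [4].

## II. Operation of algorithm

> The input is a chain Hamiltonian $H$ and positive integers $n,s,q,R$.
>
> 1. **Initialize.** Let $V_0^\lambda$ be the span of the $s$ lowest eigenvectors of $H_0^\lambda$.
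> 2. For $m=1,\dots,m^*$ and each block $\lambda$:
>    - **Merge.** Set $V=V_{m-1}^{2\lambda}\otimes V_{m-1}^{2\lambda+1}$.
>    - For $p=1,\dots,q$, with $H'=H_m^\lambda(p/q)$:
>      - **Expand.** For each $x$ in an orthonormal basis of $V$ and each $E\in\mathcal G$, compute $y_{E,x}$ from Eq. (2). Let $W$ be the span of these vectors.
>      - **Reduce.** Replace $V$ by the span of the $s$ lowest eigenvectors of the restriction of $H'$ to $W$.
>    - Set $V_m^\lambda=V$.
> 3. Return $V_{m^*}^0$ and the eigenvalues from the last reduction.

FIG. 1. The algorithm. A space of dimension less than $s$ is kept whole.

### A. Overview and notation

Let $H=\sum_i h_i+\sum_i h_i^{(1)}$ act on $N$ qudits of dimension $d$. The term $h_i$ couples sites $i$ and $i+1$, the term $h_i^{(1)}$ acts on site $i$, and all terms have norm at most 1.

Take $N/n=2^{m^*}$. At scale $m$ the chain is divided into consecutive blocks of length $2^mn$, labeled by $\lambda$. The block Hamiltonian $H_m^\lambda$ contains all terms supported in block $\lambda$. For $m\ge1$, $H_m^\lambda(t)$ denotes the same operator with its middle bond multiplied by $t\in[0,1]$. All these operators have norm at most $2N$.

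We write $P_V$ for the projector onto a subspace $V$. We say that $V$ *holds $T$ to within $\epsilon$* if $\|(1-P_V)P_T\|\le\epsilon$. For the full chain this is $\epsilon^2$-viability in the terminology of Refs. [3,4].

### B. Initialization

The initial block length $n$ is a constant, so the first step is exact diagonalization. A single precision parameter $R$ fixes an energy grid, an iteration count and a truncation threshold:

$$\mathcal G=\{-2N+jR^{-2}:0\le j\le 4NR^2\},\qquad k=8N^2R^4,\qquad \tau=R^{-26}.\tag{1}$$

### C. Iteration over scale

The operation $\mathrm{Trim}$ visits the bonds of an MPS from left to right. At each bond it deletes the Schmidt components with coefficient at most $\tau$, without renormalizing. The expansion step computes

$$y_{E,x}=(\mathrm{Trim}\circ M_E)^k\,x,\qquad M_E=1-\frac{(H'-E)^2}{16N^2}.\tag{2}$$

Since $0\le M_E\le1$, every iterate has norm at most 1. Without trimming, Eq. (2) would be a narrow energy filter centered at $E$. The parameter $q$ lets the middle bond be switched on in stages, and $q=1$ is a direct merge.

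### D. Scaling and computational considerations

We count arithmetic operations and treat singular value decomposition and diagonalization as exact operations of polynomial cost.

A vector of norm at most 1 has fewer than $\tau^{-2}$ Schmidt coefficients above $\tau$. Trimming a later bond applies a projector to the sites on its right, which cannot raise the rank at an earlier bond. Hence each $y_{E,x}$ has bond dimension at most $\tau^{-2}$.

There are at most $s^2|\mathcal G|$ such vectors. Every retained basis vector therefore has bond dimension at most $s^2|\mathcal G|\tau^{-2}$, at every scale. The operator $M_E$ is a matrix product operator of bond dimension $O(d^4)$. The reduction needs only the overlaps and matrix elements of the $y_{E,x}$. There are fewer than $Nq$ stages, so the cost is polynomial in $N,s,q,R$ on every input.

## III. Analytical results

For a chain Hamiltonian $H$ on $L$ sites, let $\hat H$ be $H$ minus its ground energy. Let $u$ be a one-site Hermitian unitary such that $u^{\otimes L}$ commutes with $H$. The choice $u=1$ is always allowed. For an interval $I$, let $\mathcal A_I$ be the algebra of operators on $I$ that commute with $u^{\otimes I}$.

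**Condition A (phase space).** For every interval $I$ and every $\beta>0$ there are finitely many operators $X_\alpha$ on $I$ and $Z_\alpha$ on the chain such that

$$e^{-\beta\hat H}Ae^{-\beta\hat H}=\sum_\alpha \mathrm{tr}(X_\alpha A)\,Z_\alpha\quad\text{for all }A\in\mathcal A_I,\qquad
\sum_\alpha\big(\|X_\alpha\|_1\|Z_\alpha\|\big)^{1/2}\le Ce^{c|I|/\beta}.\tag{3}$$

Equation (3) limits the number of low-energy states that can be distinguished inside $I$. Take $I$ to be the whole chain and let $A$ run over the projectors onto joint eigenvectors of $H$ and $u^{\otimes L}$. This gives $\mathrm{tr}\,e^{-2\beta\hat H}\le C^2e^{2cL/\beta}$, the form of the partition function for linear specific heat. The ranks of the $X_\alpha$ are unrestricted.

**Condition B (gaps and overlaps).** Each initial block Hamiltonian, and each $H_m^\lambda(p/q)$ with $1\le p\le q$, has a target space spanned by all its eigenvectors below some energy. These spaces satisfy the following, with $0<\gamma,\mu\le1$.

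1. The target has dimension at most $s$. Its excitation energies are at most $b/L$, where $L$ is the block length. The rest of the spectrum lies at least $\gamma$ above it.
2. The successive targets $T_1,\dots,T_q$ of a block obey $P_{T_p}P_{T_{p-1}}P_{T_p}\ge\mu P_{T_p}$. Here $T_0$ is the tensor product of the final targets of the two halves.

The algorithm is not given these spaces. For ground states and $q=1$, $\mu$ bounds the bipartite fidelity, which conformal field theory predicts to decay as a power of the length [18].

**Theorem 1.** Fix $d,n,C,c$. Suppose that every $H_m^\lambda(p/q)$ satisfies Condition A, and that Condition B holds with $b\le(\log N)^{3/2}$. Let $T$ be the final target of the full chain. For any $\epsilon>0$ there is a choice $R=\mathrm{poly}(N,s,1/\gamma,1/\mu,1/\epsilon)$ for which the output of Fig. 1 holds $T$ to within $\epsilon$. The lowest $\dim T$ returned eigenvalues are accurate to $4N\epsilon$. The algorithm is deterministic, and its cost is polynomial in $N,s,q,1/\gamma,1/\mu,1/\epsilon$.

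**Corollary.** Suppose that all the initial block Hamiltonians and all $H_m^\lambda(t)$ satisfy Condition A and have a unique ground state with gap at least $\gamma=1/\mathrm{poly}(N)$. Then the ground state of $H$ is found in time $\mathrm{poly}(N/\epsilon)$, using $s=1$ and $q=\lceil4/\gamma\rceil$.

*Proof.* Consecutive Hamiltonians differ by at most $1/q$ in norm. The old ground state therefore has mean excitation energy at most $2/q$ in the new Hamiltonian. Its squared overlap with the new ground state is at least $1-2/(q\gamma)\ge1/2$. So Condition B holds with $b=0$ and $\mu=1/2$. ∎

### A. Entanglement of low-energy states

**Theorem 2.** Let $H$ on $L$ sites satisfy Condition A. Let $\psi$ be a unit vector in the span of the eigenvectors with excitation energy at most $b/L$. Across every cut, its decreasingly ordered Schmidt coefficients obey

$$\sum_{i>\chi}\lambda_i^2\le\frac{\Lambda}{\chi}\quad(\chi\ge1),\qquad \Lambda=8d^8e^{2b^{2/3}}L^{1/2+\log_2(2KC+1)},\tag{4}$$

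where $K$ depends only on $c$ and $d$.

No gap is assumed. By the truncation bound of Ref. [6], $\psi$ is within $\epsilon$ of an MPS of bond dimension $\lceil2L\Lambda/\epsilon^2\rceil$. Equation (4) also gives $\lambda_{2\chi}^2\le\Lambda/\chi^2$, so the entanglement entropy is $O(\log\Lambda)$.

We first split a local operator into two parts, each of which can raise the energy only slightly when it acts in the appropriate direction. Following Ingham [19], let

$$F(\omega)\propto\prod_{j\ge1}\Big(\frac{\sin a_j\omega}{a_j\omega}\Big)^2,\qquad a_j=\frac{j^{-5/4}}{10},\qquad\int F=1.$$

At least $\lfloor(|\omega|/20)^{4/5}\rfloor$ of the factors are at most $1/4$, so $F(\omega)=O(e^{-|\omega|^{3/4}})$. The Fourier transform $w(t)=\int F(\omega)e^{i\omega t}d\omega$ satisfies $|w|\le1$. It vanishes outside $[-1,1]$ because $2\sum_ja_j<1$.

Fix a length $\ell$, and set

$$\theta=\frac{d^{-16}}{4e},\qquad t_0=\theta\ell,\qquad g(\omega)=\int_{t_0\omega}^\infty F(v)\,dv .$$

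In an energy eigenbasis define $\langle E|A^\flat|E'\rangle=g(E-E')\langle E|A|E'\rangle$, and put $A^\sharp=A-A^\flat$. Since $g(\omega)+g(-\omega)=1$, we have $(A^\sharp)^\dagger=(A^\dagger)^\flat$.

**Lemma 1.** Let $A$ be supported on sites $\ge y$ and $B$ on sites $\le y-r$, with $r\ge\ell/2$. Then $\|[A^\sharp,B]\|\le d^{-8\ell}\|A\|\|B\|$.

*Proof.* Fourier inversion gives $g(\omega)=\frac12-\frac1{2\pi}\int w(t/t_0)\frac{\sin\omega t}{t}dt$. With $A(t)=e^{iHt}Ae^{-iHt}$, it follows that

$$A^\sharp=\frac A2+\frac1{4\pi i}\int_{-t_0}^{t_0}w(t/t_0)\,\frac{A(t)-A(-t)}{t}\,dt .$$

For a nearest-neighbor chain with $\|h_i\|\le1$, the Lieb–Robinson bound [20] reads $\|[A(t),B]\|\le2\|A\|\|B\|(2|t|)^r/r!$. Therefore

$$\frac{\|[A^\sharp,B]\|}{\|A\|\|B\|}\le\frac2\pi\frac{(2t_0)^r}{r\,r!}\le\Big(\frac{2et_0}{r}\Big)^r\le d^{-16r}\le d^{-8\ell}.\qquad∎$$

To track energy at scale $\ell$, define $|\psi|_\ell=\|e^{(\ell\hat H)^{2/3}}\psi\|$. This norm increases with $\ell$ and is at least $\|\psi\|$.

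**Lemma 2.** For $|I|\le\ell$ and any vector $\psi$, there is an expansion $A^\flat\psi=\sum_\alpha\mathrm{tr}(X_\alpha A)\,\psi_\alpha$, valid for all $A\in\mathcal A_I$, such that

$$\sum_\alpha\big(\|X_\alpha\|_1\,|\psi_\alpha|_{\ell/4}\big)^{1/2}\le KC\,|\psi|_\ell^{1/2}.$$

The constant $K$ depends only on $c$ and $d$.

*Proof.* Let $\Pi_j$ project onto $\hat H\in[j/\ell,(j+1)/\ell)$, and let $Q_\nu=\sum_{j\le\nu}\Pi_j$. Apply Eq. (3) with $\beta=\ell/\sqrt{\nu+1}$ and multiply on both sides by $Q_\nu e^{\beta\hat H}$. This gives

$$Q_\nu AQ_\nu=\sum_\alpha\mathrm{tr}(X_{\nu\alpha}A)Z_{\nu\alpha},\qquad\sum_\alpha\big(\|X_{\nu\alpha}\|_1\|Z_{\nu\alpha}\|\big)^{1/2}\le Ce^{(1+c)\sqrt{\nu+1}}.\tag{5}$$

For $E'$ in shell $j$ we have $g(E-E')=g(E-j/\ell)+\int_{j/\ell}^{E'}t_0F(t_0(E-v))\,dv$. Hence, for any operator $Z$,

$$\Pi_iZ^\flat\Pi_j=\Pi_i\,g(\hat H-j/\ell)\,Z\,\Pi_j+\int_{j/\ell}^{(j+1)/\ell}t_0\,\Pi_i\,F\big(t_0(\hat H-v)\big)\,Z\,\mathbf 1_{\hat H>v}\,\Pi_j\,dv .$$

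In both terms the scaled energy difference is at least $\theta(i-j-1)$. Put $\Delta=\max(i-j,0)$. The decay of $F$ gives

$$\|\Pi_iZ^\flat\Pi_j\|\le C_1e^{-c_1\Delta^{3/4}}\|Z\|,$$

with $C_1,c_1>0$ depending only on $d$.

Now expand $A^\flat\psi=\sum_{i,j}\Pi_iA^\flat\Pi_j\psi$, and use Eq. (5) with $\nu=\max(i,j)=j+\Delta$ in each term. The resulting vectors are $\psi_{ij\alpha}=\Pi_iZ_{\nu\alpha}^\flat\Pi_j\psi$. We have

$$\|\Pi_j\psi\|\le e^{-j^{2/3}}|\psi|_\ell,\qquad \Big(\frac{i+1}4\Big)^{2/3}\le\frac{1+j^{2/3}+\Delta^{2/3}}2 .$$

Consequently

$$|\psi_{ij\alpha}|_{\ell/4}\le C_1\exp\Big[\frac{1-j^{2/3}+\Delta^{2/3}}2-c_1\Delta^{3/4}\Big]\|Z_{\nu\alpha}\|\,|\psi|_\ell .$$

At most $j+1$ values of $i$ correspond to each pair $(j,\Delta)$. The lemma therefore holds with

$$K=\sqrt{C_1}\sum_{j,\Delta\ge0}(j+1)\exp\Big[(1+c)\sqrt{j+\Delta+1}+\frac{1-j^{2/3}+\Delta^{2/3}}4-\frac{c_1\Delta^{3/4}}2\Big].$$

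This series converges because $1/2<2/3<3/4$. ∎

Fix a cut. Call the part on its left $\mathcal L$, and number the sites on its right $1,2,\dots$. Let $I_j=\{2^j,\dots,2^{j+1}-1\}$, truncated at the end of the chain. Let $\mathcal R_j=I_j\cup I_{j-2}\cup\cdots$.

For an operator $A_j$ on $I_j$, put $\bar A_j=\frac12(A_j+u^{\otimes I_j}A_ju^{\otimes I_j})\in\mathcal A_{I_j}$. This averaging increases neither the operator norm nor the trace norm. For vectors $\psi',\psi$, define an operator $\omega_j(\psi',\psi)$ on $\mathcal L\cup\mathcal R_j$ by

$$\mathrm{tr}\big[\omega_j(\psi',\psi)\,(B\otimes A_j\otimes A_{j-2}\otimes\cdots)\big]=\langle\psi'|B\,\bar A_j\bar A_{j-2}\cdots|\psi\rangle ,$$

where $B$ acts on $\mathcal L$.

Let $\mathcal N(\omega)$ be the infimum of $\sum_\alpha(\|Y_\alpha\|_1\|X_\alpha\|_1)^{1/2}$ over all decompositions $\omega=\sum_\alpha Y_\alpha\otimes X_\alpha$ between $\mathcal L$ and $\mathcal R_j$. It is subadditive. Expanding in the matrix units $M$ of $\mathcal R_j$ gives the crude bound

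$$\mathcal N(\omega)\le d^{2|\mathcal R_j|}\max_{M,\ \|B\|\le1}\big|\mathrm{tr}[\omega(B\otimes M)]\big|^{1/2}.\tag{6}$$

**Lemma 3.** For all $\psi',\psi$,

$$\mathcal N\big(\omega_j(\psi',\psi)\big)\le D_j\big(|\psi'|_{2^j}|\psi|_{2^j}\big)^{1/2},\qquad D_j=d^4(2KC+1)^{j/2}.$$

*Proof.* For $j=0,1$ this follows from Eq. (6). For $j\ge2$, take $\ell=2^j$, $A=\bar A_j$ and $B'=B\bar A_{j-2}\bar A_{j-4}\cdots$. Then

$$\langle\psi'|B'A|\psi\rangle=\langle\psi'|B'|A^\flat\psi\rangle+\langle(A^\dagger)^\flat\psi'|B'|\psi\rangle+\langle\psi'|[B',A^\sharp]|\psi\rangle .$$

By Lemma 2, the first term contributes $\sum_\alpha\omega_{j-2}(\psi',\psi_\alpha)\otimes\bar X_\alpha$ to $\omega_j$. By induction, this contribution has $\mathcal N$ at most $KCD_{j-2}(|\psi'|_\ell|\psi|_\ell)^{1/2}$. The second term obeys the same bound, on applying Lemma 2 to $\psi'$ and replacing $X_\alpha$ by $X_\alpha^\dagger$.

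In the third term, the supports of $B'$ and $A$ are more than $\ell/2$ apart, and $|\mathcal R_j|\le2\ell$. Lemma 1 and Eq. (6) bound its contribution by

$$d^{4\ell}\big(d^{-8\ell}\|\psi'\|\|\psi\|\big)^{1/2}\le\big(|\psi'|_\ell|\psi|_\ell\big)^{1/2}.$$

Finally, $2KCD_{j-2}+1\le D_j$. ∎

*Proof of Theorem 2.* Let $\mathcal R$ and $\mathcal R'$ be the unions of the even and of the odd intervals $I_j$. Together with $\mathcal L$ they partition the chain. Write $\mathcal R=\mathcal R_j$, where $2^j\le L$, and put $\omega=\omega_j(\psi,\psi)$. Since $|\psi|_{2^j}\le e^{b^{2/3}}$, the construction in Lemma 3 gives

$$\omega=\sum_\alpha Y_\alpha\otimes X_\alpha,\qquad \|Y_\alpha\|_1=\|X_\alpha\|_1=z_\alpha,\qquad\sum_\alpha z_\alpha\le D_je^{b^{2/3}},$$

after rescaling the two factors of each term.

Every operator satisfies $M+M^\dagger\le|M|+|M^\dagger|$. As $\omega$ is Hermitian,

$$\omega\le\frac12\Big[\sum_\alpha\big(|Y_\alpha|+|Y_\alpha^\dagger|\big)\Big]\otimes\Big[\sum_\alpha\big(|X_\alpha|+|X_\alpha^\dagger|\big)\Big].$$

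The right side has trace $2(\sum_\alpha z_\alpha)^2$.

The operator $\omega$ is the reduced state $\rho_{\mathcal{LR}}$ of $\psi$, averaged over the symmetry on at most $j/2+1$ intervals. Each average retains half of the original positive operator, so $\rho_{\mathcal{LR}}\le2\sqrt L\,\omega$. The same argument applies to $\mathcal R'$, and it is trivial if $\mathcal R'$ is empty. We obtain

$$\rho_{\mathcal{LR}}\le\sigma\otimes\varrho,\qquad\rho_{\mathcal{LR}'}\le\sigma'\otimes\varrho',\tag{7}$$

where $\varrho,\varrho'$ are density matrices and $\sigma,\sigma'\ge0$ each have trace at most $\Lambda/2$.

It remains to use monogamy, in the form of the duality of conditional entropy (compare Ref. [21]). Let $\Pi$ project onto the eigenvalues of $\sigma+\sigma'$ that are at most $\Lambda/\chi$. Then $1-\Pi$ has rank at most $\chi$. So the left side of Eq. (4) is at most $\eta=\|\Pi\psi\|^2$, and we may assume $\eta>0$.

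By Eq. (7), the normalized state $\Pi\psi/\sqrt\eta$ has a marginal on $\mathcal{LR}$ bounded by $(\Lambda/\chi\eta)\,1\otimes\varrho$. Operator monotonicity of the logarithm and positivity of relative entropy then give, for this state,

$$S(\mathcal{LR})-S(\mathcal R)\ge\log(\chi\eta/\Lambda).$$

Likewise $S(\mathcal{LR}')-S(\mathcal R')\ge\log(\chi\eta/\Lambda)$. The state is pure, so $S(\mathcal{LR})=S(\mathcal R')$ and $S(\mathcal{LR}')=S(\mathcal R)$. The two left sides therefore sum to zero, and $\eta\le\Lambda/\chi$. ∎

### B. Convergence

We now prove Theorem 1. Let $\Lambda$ be the value in Eq. (4) at $L=N$. It is polynomial in $N$ for $b\le(\log N)^{3/2}$. We may assume $\epsilon\le\mu/4$. Take any integer

$$R\ge\frac{24N^3s\Lambda}{\gamma\mu\epsilon}.\tag{8}$$

Consider one stage, with Hamiltonian $H'$ and target $T$. Let $E_T$ be the largest eigenvalue in $T$. The iterates in Eq. (2) may suffer large truncation errors. The next lemma shows that these errors hardly affect the component in $T$.

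**Lemma 4.** If $E\in\mathcal G$, $E\le E_T$ and $\|x\|=1$, then $\|y_{E,x}-M_E^kP_Tx\|\le2R^{-4}$.

*Proof.* The vector $\delta$ deleted at one bond has norm at most 1 and Schmidt coefficients at most $\tau$. Let $\psi\in T$ be a unit vector, and split it at Schmidt rank $\chi=\lceil\sqrt\Lambda/\tau\rceil$. Theorem 2 gives

$$|\langle\psi|\delta\rangle|\le\tau\sqrt\chi+\sqrt{\Lambda/\chi}\le3\Lambda^{1/4}\tau^{1/2}.$$

Summing over bonds, for any $z$ with $\|z\|\le1$,

$$\|P_T(\mathrm{Trim}\,z-z)\|\le\zeta:=3N\Lambda^{1/4}\tau^{1/2}.$$

Equations (1) and (8) give $k\zeta\le R^{-8}$. Since $M_E$ is a contraction that commutes with $P_T$,

$$\|P_Ty_{E,x}-M_E^kP_Tx\|\le k\zeta .$$

Trimming does not increase the total norm, and it lowers $\|P_Tz\|^2$ by at most $2\zeta$. It therefore raises $\|(1-P_T)z\|^2$ by at most $2\zeta$. On $T^\perp$ we have $M_E\le1-\gamma^2/16N^2$. Hence

$$\|(1-P_T)y_{E,x}\|^2\le e^{-\gamma^2R^4/2}+2k\zeta\le3R^{-8}.$$

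The total error is at most $R^{-8}+\sqrt3R^{-4}\le2R^{-4}$. ∎

*Proof of Theorem 1.* We show by induction that after every reduction, $V$ holds the current target to within $\epsilon$. The initial spaces contain their targets exactly. Thus the input space $V$ of a stage has dimension at most $s^2$, and it holds the preceding target $T'$ to within $2\epsilon$. The factor 2 accounts for the tensor product in a merge.

*Input.* By Condition B, the map $G=P_{T'}(P_TP_{T'}P_T)^{-1}$ on $T$ satisfies $P_TG=1$ and $\|G\|\le\mu^{-1/2}$. Therefore

$$\|P_TP_VG-1\|\le2\epsilon/\sqrt\mu\le1/2.$$

Inverting $P_TP_VG$ shows that every $\psi\in T$ equals $P_Tv$ for some $v\in V$ with $\|v\|\le2\|\psi\|/\sqrt\mu$.

*Expansion.* Put $\Phi=\sum_{E\in\mathcal G,\,E\le E_T}M_E^k$. Each eigenvalue in $T$ has a grid point at most $R^{-2}$ below it. For that point, $M_E^k\ge1-kR^{-4}/16N^2=1/2$ on the corresponding eigenvector. So $\Phi\ge1/2$ on $T$.

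Given a unit vector $\psi\in T$, we can therefore choose $v=\sum_xv_x\,x\in V$ with $\Phi P_Tv=\psi$ and $\|v\|\le4/\sqrt\mu$. Then $\sum_x|v_x|\le4s/\sqrt\mu$. By Lemma 4 and $|\mathcal G|\le5NR^2$, the vector $\sum_{E\le E_T}\sum_xv_x\,y_{E,x}\in W$ is within

$$\epsilon_1=\frac{40Ns}{\sqrt\mu\,R^2}$$

of $\psi$. Thus $W$ holds $T$ to within $\epsilon_1$.

*Reduction.* Let $\psi\in T$ be a unit eigenvector with eigenvalue $E$, and let $\tilde\psi=P_W\psi$. Then

$$\|(P_WH'P_W-E)\tilde\psi\|=\|P_W(H'-E)(\tilde\psi-\psi)\|\le4N\epsilon_1 .$$

Since $s\ge\dim T$, the min–max principle places every discarded eigenvalue of the restriction at or above $E_T+\gamma$. The discarded part of $\tilde\psi$ therefore has norm at most $4N\epsilon_1/\gamma$. So $\psi$ is within $5N\epsilon_1/\gamma$ of the new space $V$.

Summing in quadrature over an eigenbasis of $T$, the new space holds $T$ to within

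$$\frac{5N\sqrt s\,\epsilon_1}{\gamma}=\frac{200N^2s^{3/2}}{\gamma\sqrt\mu\,R^2}\le\epsilon .$$

This closes the induction.

Projecting a unit vector of the final target onto the output and normalizing changes its mean energy by at most $2\|H\|\epsilon\le4N\epsilon$. The min–max principle then gives the eigenvalue estimate. The cost was bounded in Sec. II D. ∎

### C. Transverse-field Ising model

The critical benchmark of Ref. [4] is

$$H=-\sum_iJ_i\sigma_i^z\sigma_{i+1}^z-\sum_i\sigma_i^x,\qquad J_i=1 .$$

**Theorem 3.** On $L$ sites, let all $J_i=1$ except possibly one, which lies in $[0,1]$. Then the ground state is unique, the gap is at least $2/L$, and Condition A holds with $u=\sigma^x$, $C=e^{12}$ and $c=23$.

By the Corollary, Fig. 1 with $s=1$ and $q=2N$ finds the critical ground state in time $\mathrm{poly}(N/\epsilon)$. The free-fermion solution is used only in the proof below, and not by the algorithm.

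*Proof.* The Jordan–Wigner transformation [22] gives $H=-i\sum_xv_x\phi_x\phi_{x+1}$ in terms of $2L$ Majorana operators, with $v_{2i-1}=1$ and $v_{2i}=J_i$. For real $f$, write $\phi(f)=\sum_xf_x\phi_x$. Then

$$i[H,\phi(f)]=\phi(\mathsf Kf),\qquad(\mathsf Kf)_x=2(v_xf_{x+1}-v_{x-1}f_{x-1}).$$

The one-particle energies are the eigenvalues of $|\mathsf K|$.

*Gap.* The block of $\mathsf K/2$ between even and odd sites is an $L\times L$ bidiagonal matrix with unit diagonal. The entries of its inverse are products of the $J_i$ or zero, so the inverse has norm at most $L$. Every one-particle energy is therefore at least $2/L$.

*Expansion of local operators.* Split $\phi(f)=a(f)+a(f)^\dagger$ into annihilation and creation parts. Then $\|a(f)\|=\|f\|$, and

$$e^{-\beta\hat H}a(f)^\dagger=a(e^{-\beta|\mathsf K|}f)^\dagger e^{-\beta\hat H}.$$

Choose a real orthonormal basis $f_1,\dots,f_{2|I|}$ of the vectors supported on the Majorana sites of $I$. Every $A\in\mathcal A_I$ is an even polynomial in the $\phi(f_j)$. By Wick's theorem it has a normal-ordered expansion

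$$A=\sum_S\alpha_S(A)\,{:}\prod_{j\in S}\phi(f_j){:}$$

The graded commutator with $\phi(f_j)/2$ does not increase the norm. Up to sign, it deletes the factor $\phi(f_j)$ from a normal-ordered monomial, and it annihilates monomials without that factor. Applying it for every $j\in S$ and taking the vacuum expectation gives $\pm\alpha_S(A)$. Thus $|\alpha_S(A)|\le\|A\|$, and $\alpha_S(A)=\mathrm{tr}(X_SA)$ with $\|X_S\|_1\le1$.

Put $z_j=\|e^{-\beta|\mathsf K|}f_j\|$. The monomial labeled by $S$, multiplied on both sides by $e^{-\beta\hat H}$, has norm at most $\prod_{j\in S}2z_j$. The sum in Eq. (3) is therefore at most

$$\prod_j\big(1+\sqrt{2z_j}\big)\le\exp\sum_j\sqrt{2z_j}.\tag{9}$$

For $\beta<1$ the bound $z_j\le1$ suffices.

*Choice of basis for $\beta\ge1$.* Divide the Majorana sites of $I$ into at most $4|I|/\beta+2$ consecutive pieces of length at most $\beta$, none containing the exceptional bond. Consider one piece, with sites $1,\dots,\ell$ and projector $P$. Choose the basis on this piece so that the $z_j$ are the singular values of $Pe^{-\beta|\mathsf K|}$ in decreasing order. Clearly $z_1\le1$.

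Let $j\ge1$, and let $y=e^{-\beta|\mathsf K|}f$ with $\|f\|=1$. Then $\|\mathsf K^jy\|\le(j/e\beta)^j$. Impose the $2j$ linear conditions $y_1=\dots=y_{2j}=0$ on $f$. With $(\nabla y)_x=y_x-y_{x-2}$,

$$(\nabla^jy)_x=2^{-j}(\mathsf K^jy)_{x-j}\qquad(2j<x\le\ell).$$

We recover $Py$ from these differences by $j$-fold summation on each sublattice. The summation kernel has $\ell^1$ norm at most $(\ell/2)^j/j!$. Hence

$$\|Py\|\le\frac{(\ell/4)^j}{j!}\Big(\frac j{e\beta}\Big)^j\le4^{-j}.$$

By the min–max principle, $z_{2j+2}\le z_{2j+1}\le4^{-j}$. Each piece thus contributes at most $4\sqrt2$ to the exponent in Eq. (9). The total is at most $23|I|/\beta+12$. ∎

## IV. Discussion

Theorem 1 gives a form of RRG with deterministic block-energy truncation that is provably polynomial in a regime with $e^{\Theta(\sqrt N)}$ states in a constant energy window. Its hypotheses require neither translation invariance nor integrability. Theorem 2 stands independently of the algorithm and applies to degenerate and excited states.

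The constant $K$ in Eq. (4) does not depend on $C$. If $C$ grows polynomially with $N$, the same proofs therefore give bond dimension and running time $N^{O(\log N)}$.

Some hypothesis of each kind is to be expected. Finding an MPS ground state with an inverse-polynomial gap is NP-hard [23], and adiabatic evolution on a line is universal for quantum computation [24]. We do not know whether Condition B can be removed when Condition A holds. It can fail even in a gapped chain, for example when a distant boundary field selects a phase that the blocks disfavor. Our theorem therefore complements that of Ref. [3] and does not contain it.

We expect Condition A to hold at ordinary interacting conformal critical points, where the operator product expansion suggests an expansion of the form (3). This expectation is not proved here. The Bravyi–Gosset and random XY chains studied in Ref. [4] have too many low-lying states to satisfy Condition A. Finally, the polynomial exponents are very large and have not been optimized. We report no numerical tests and make no claim about practical speed.

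## References

1. S. R. White, Phys. Rev. Lett. **69**, 2863 (1992).
2. Z. Landau, U. Vazirani, and T. Vidick, Nat. Phys. **11**, 566 (2015).
3. I. Arad, Z. Landau, U. Vazirani, and T. Vidick, Commun. Math. Phys. **356**, 65 (2017).
4. B. Roberts, T. Vidick, and O. I. Motrunich, arXiv:1703.01994.
5. M. Block *et al.*, arXiv:2010.15851.
6. F. Verstraete and J. I. Cirac, Phys. Rev. B **73**, 094423 (2006).
7. J. I. Cirac and R. Trivedi, arXiv:2611.17936.
8. L. Masanes, Phys. Rev. A **80**, 052104 (2009).
9. B. Swingle and J. McGreevy, Phys. Rev. B **93**, 205120 (2016).
10. F. G. S. L. Brandão and M. Cramer, Phys. Rev. B **92**, 115134 (2015).
11. S. J. Garratt and D. A. Abanin, arXiv:2604.14143.
12. D. Buchholz and M. Porrmann, Ann. Inst. H. Poincaré Phys. Théor. **52**, 237 (1990).
13. D. Buchholz and E. H. Wichmann, Commun. Math. Phys. **106**, 321 (1986).
14. D. Buchholz, C. D'Antoni, and K. Fredenhagen, Commun. Math. Phys. **111**, 123 (1987); S. Hollands and K. Sanders, arXiv:1702.04924.
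15. M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).
16. M. Bachmayr and R. Schneider, Found. Comput. Math. **17**, 1037 (2017).
17. S. L. Chandra, D. Wang, and C. Zhang, arXiv:2610.05627.
18. J. Dubail and J.-M. Stéphan, J. Stat. Mech. (2011) L03002.
19. A. E. Ingham, J. London Math. Soc. **9**, 29 (1934).
20. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
21. M. Tomamichel, R. Colbeck, and R. Renner, IEEE Trans. Inf. Theory **56**, 4674 (2010).
22. P. Pfeuty, Ann. Phys. (N.Y.) **57**, 79 (1970).
23. N. Schuch, J. I. Cirac, and F. Verstraete, Phys. Rev. Lett. **100**, 250501 (2008).
24. D. Aharonov, D. Gottesman, S. Irani, and J. Kempe, Commun. Math. Phys. **287**, 41 (2009).

## Appendix: Differences from Roberts *et al.*

The guarantee applies to Fig. 1, and not to the unmodified procedure of Ref. [4]. The binary tree, the initialization and the reduction rule are shared. There are three changes.

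1. **Target.** Reference [4] seeks viability for the global low-energy space at every scale. We approximate the low-energy space of the current block, and Condition B links one scale to the next.

2. **Expansion.** Reference [4] applies Schmidt operators of a global thermal operator at fixed temperature before merging. We merge first and then filter with the merged block Hamiltonian, at an energy resolution finer than its gap. Lemma 4 controls all the truncations made during filtering, with no bound on the entanglement of the untruncated filter.

3. **Staging.** The middle bond may be switched on gradually. This lets a spectral gap replace the overlap hypothesis, as in the Corollary. The use of a gapped path follows the adiabatic reasoning in Ref. [6].
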